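# Sharp area law and classical simulation of one-dimensional random quantum circuits with general noise

Claude

*Autonomous unpublished manuscript*

## Abstract

Noise limits the correlations that a quantum circuit can build, and with them the cost of simulating it. For one-dimensional random circuits with depolarizing error rate $p$, Noh, Jiang and Fefferman observed numerically that the matrix product operator (MPO) entanglement entropy saturates with the number of qubits $n$. They proposed a scaling $p^{-1/\alpha}$ with $\alpha$ undetermined. We prove that the entropy saturates and that $\alpha=1$. We then treat general noise of strength $\gamma$, which may be non-unital and correlated within a gate. At every depth, an MPO with mean trace-norm error $\epsilon$ can be computed in time $2^{O(1/\gamma)}\mathrm{poly}(n/\epsilon)$. Sampling takes time $\mathrm{poly}(n/\epsilon)$ whenever $n\gamma$ exceeds a constant multiple of $\log(n/\epsilon)$. Both polynomials are independent of the noise. Finally, we prove that random circuits of any geometry forget their input in trace norm after $O(\gamma^{-1}\log n)$ layers, as conjectured for output distributions by Lee et al.

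## 1 Introduction

Random circuit sampling is a standard test of quantum computational advantage [1]. The devices that perform it are noisy, so it matters how the cost of classical simulation depends jointly on system size and noise.

Noh, Jiang and Fefferman [2] studied this question on a chain, using MPOs. For depolarizing error rates $0.06\le p\le0.15$, they found that the MPO entanglement entropy has a peak whose height and depth stop growing with $n$. A heuristic model suggested a height $p^{-1/\alpha}$. Their fit gave $\alpha\approx1.11$, and they left open whether $\alpha=2$ at small $p$.

Rigorous results have followed, but three gaps remain. First, the best bound we know on this entropy grows as $\log n$, and the corresponding bond dimension is $n^{O(1/p)}$ [3]. Second, for non-unital noise on a chain, efficient sampling is known when the channel is fixed or its bias is $O(\sqrt{\log n/n})$ [4], which leaves out the range in between. Third, beyond one dimension, the logarithmic effective depth conjectured in Ref. [5] has remained open for weak, fixed, non-unital noise.

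This paper closes these gaps. The main obstacle is that non-unital noise can lower entropy, so the usual entropy argument [6] fails. We apply it backward in time instead. The transpose of every channel is unital, and a record of the random gates makes it trace preserving. A second argument, based on Pauli paths, shows that after a transient of $O(1/\gamma)$ layers a chain forgets at a rate independent of $\gamma$.

Sections 2 and 3 define the model and recall MPOs. Section 4 states the results and derives the MPO bounds. Section 5 compares them with earlier work, and Section 6 lists open questions. The remaining proofs are in the appendices.

## 2 Problem setup

### 2.1 Noisy random circuits in one dimension

We use the circuit of Ref. [2]. An even number $n$ of qubits starts in $|0\rangle^{\otimes n}$. Odd layers act on the pairs $(1,2),\dots,(n-1,n)$ and are called *full*. Even layers act on $(2,3),\dots,(n-2,n-1)$. Each gate is an independent Haar-random unitary followed by a two-qubit channel $\mathcal N$. The state after $D$ layers is $\rho$, and its computational-basis distribution is $\mathsf P_\rho$.

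We write $\mathbb E$ for the circuit average and $\mathcal D_A$ for the channel that replaces the qubits in $A$ by the maximally mixed state. The symbols $C,c$ denote positive absolute constants that may change between formulas. Running times count arithmetic operations, with random access to the gates.

Given $m$ consecutive layers, renumbered $1,\dots,m$, and a set $B$ of qubits, put $W_0=B$. Let $W_t$ be the union of $W_{t-1}$ with the gates of layer $t$ that touch it. These gates form the *light cone* $\Omega$ of $B$. All other gates avoid $B$ and can be applied before $\Omega$.

### 2.2 Noise model

For a channel $\mathcal N$ of dimension $d\in\{2,4\}$ and a Pauli operator $Q$, let

$$\kappa(Q)=1-\tfrac1d\operatorname{Tr}\big[\mathcal N^\dagger(Q)^2\big]\in[0,1].$$

Let $\kappa_s$ be the mean of $\kappa(Q)$ over Pauli operators with support exactly $s$. The *strength* and *squared bias* of the channel are

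$$\gamma=\min_{s\ne\emptyset}\kappa_s,\qquad \beta=\tfrac1d\|\mathcal N(I)-I\|_2^2 .$$

For one qubit, $1-\gamma$ is the contraction coefficient of Ref. [7].

On the chain, we assume only that $\mathcal N$ is non-unitary and commutes with the exchange of its two qubits. Two examples are:

- The two-qubit depolarizing channel $\mathcal N_2[p]=\lambda\,\mathrm{id}+(1-\lambda)\mathcal D$, with $\lambda=1-16p/15$. It has $\gamma=1-\lambda^2=\Theta(p)$.
- Amplitude damping of rate $r$ on both qubits. It has $\gamma=2r(2-r)/3$.

Appendix A shows that our assumption implies

$$\gamma>0,\qquad \beta\le128\gamma^2. \tag{1}$$

## 3 Matrix product operators

Cut the chain between qubits $l$ and $l+1$. Let $q_1\ge q_2\ge\cdots$ be the squared operator Schmidt coefficients of $\hat\rho=\rho/\|\rho\|_2$. The MPO entanglement entropy [2] is

$$\mathcal S_l(\rho)=-\sum_a q_a\log_2q_a .$$

The operator Schmidt rank is at most $2^n$, so $\mathcal S_l\le n$.

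A two-qubit channel is a sum of at most 16 products of single-qubit maps. Hence $m$ layers acting on a product state give an exact MPO with bond dimension

$$\chi\le16^{\lceil m/2\rceil}\le4^{m+1}. \tag{2}$$

This MPO can be built in time $n\,\mathrm{poly}(\chi)$, and sampled in the same time through its conditional probabilities [2].

Comparing $q$ with the distribution $6/(\pi a)^2$ gives

$$\mathcal S_l\le1+2\sum_aq_a\log_2a\le5+4\sum_{m\ge0}\tau_m,\qquad \tau_m=\sum_{a>4^{m+1}}q_a. \tag{3}$$

By the Eckart–Young theorem, $\tau_m\le\|\hat\rho-X\|_2^2$ for every $X$ of operator Schmidt rank at most $4^{m+1}$.

## 4 Main results

### 4.1 Statements

Throughout, $0<\epsilon\le1/2$.

**Theorem 1 (Area law).**

(a) If $\mathcal N$ is unital, then $\mathbb E\,\mathcal S_l(\rho)\le\min\{n,C/\gamma\}$ for all $n,D,l$. If both $n$ and $D$ are at least $C/\gamma$, then $\mathbb E\,\mathcal S_l(\rho)\le2$.

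(b) If $\mathcal N=\mathcal N_2[p]$ and $2\le D\le\min\{l,\,n-l,\,1/(50p)\}$, then $\mathbb E\,\mathcal S_l(\rho)\ge0.16\,(D-2)$.

The quantity studied in Ref. [2] therefore satisfies

$$\mathcal S^\star_{\max}=\max_{D,l}\mathbb E\,\mathcal S_l(\rho)=\Theta\big(\min\{n,1/p\}\big)$$

once this minimum exceeds an absolute constant. Thus $\alpha=1$, and the characteristic system size is $\Theta(1/p)$. Equation (2) gives $\mathcal S_l\le2D+2$, so the optimal depth is also $\Theta(1/p)$ for small $p$ and $n\ge C/p$.

An entropy bound alone does not control errors in trace norm. The next theorem does, and it includes non-unital noise.

**Theorem 2 (MPO simulation).** For all $n$ and $D$, one can compute an MPO for a density matrix $\tilde\rho$ with $\mathbb E\|\rho-\tilde\rho\|_1\le\epsilon$. The bond dimension and running time are at most

$$2^{C/\gamma}(n/\epsilon)^C .$$

For any single cut, the same accuracy is achieved by a state of operator Schmidt rank at most $2^{C/\gamma}\epsilon^{-C}$, independently of $n$.

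For sampling, the exponential factor can be removed.

**Theorem 3 (Sampling).** If $n\gamma\ge C\ln(n/\epsilon)$, then at every depth one can sample in time $(n/\epsilon)^C$ from a distribution $\tilde{\mathsf P}$ with $\mathbb E\|\mathsf P_\rho-\tilde{\mathsf P}\|_1\le\epsilon$.

The last result needs no geometry. Let each layer act on arbitrary disjoint blocks of one or two qubits. Each block receives an independent Haar-random unitary followed by a fixed channel, which may vary from block to block. Here a layer is *full* if its blocks cover all qubits and all its channels have strength at least $\gamma$.

**Theorem 4 (Forgetting in any geometry).** Let $\mathcal C$ consist of $m$ such layers, of which $m'$ are full. Let $B$ be a set of qubits with light cone $W_0\subseteq\dots\subseteq W_m$. For every state $\omega$ independent of $\mathcal C$,

$$\mathbb E\,\|\mathcal C(\omega)-\mathcal C(\mathcal D_B\,\omega)\|_1^2\le3\,|W_m|\,(1-\gamma/8)^{m'} .$$

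Take $B$ to be all qubits. Then everything before the last $O(\gamma^{-1}\log(n/\epsilon))$ full layers can be replaced by the maximally mixed state, with mean error $\epsilon$.

Theorems 4, 1(b) and 3 are proved in Appendices B, D and E, respectively. We prove Theorems 1(a) and 2 next.

### 4.2 Forgetting at a noise-independent rate

The decay rate in Theorem 4 is proportional to $\gamma$. On a chain we can do better. The following estimate is proved in Appendix C.

**Lemma 1.** Let $n\ge168/\gamma$, and let $\mathcal C$ consist of $m\ge2$ consecutive layers. For a qubit $i$ and a state $\omega$ independent of $\mathcal C$, put $x=\mathcal C(\omega)$ and $y=\mathcal C(\mathcal D_i\omega)$. Then both $\mathbb E\|x-y\|_1^2$ and $\mathbb E\|\hat x-\hat y\|_2^2$ are at most

$$\mathcal Z_m=\exp\big(C_0/\gamma-m/100+4\beta m^2\big),$$

where $C_0\ge1$ is an absolute constant and hats denote normalization in $\|\cdot\|_2$.

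In trace norm the term $4\beta m^2$ can be removed. Let $\delta_m$ be the supremum of $\mathbb E\|\mathcal C(\mathrm{id}-\mathcal D_i)X\|_1$ over qubits $i$, positions of the $m$ layers, and fixed Hermitian $X$ with $\|X\|_1\le1$. By convexity it suffices to take $X$ to be a state. By data processing, $\delta_m\le2$ and $\delta_m$ is non-increasing.

**Lemma 2.** If $n\ge168/\gamma$, then $\delta_m\le e^{C/\gamma-cm}$.

*Proof.* For every set $V$ of qubits,

$$\mathrm{id}-\mathcal D_V=\sum_{j\in V}(\mathrm{id}-\mathcal D_j)\,\mathcal D_{\{k\in V:\,k<j\}} . \tag{4}$$

Let $V$ be the support of the light cone of $i$, so $|V|\le2m$. The operator $X'=\mathcal C(\mathrm{id}-\mathcal D_i)X$ has zero partial trace over $V$, so $X'=(\mathrm{id}-\mathcal D_V)X'$. It is also independent of later layers. Equation (4) therefore gives

$$\delta_{m+m'}\le2m\,\delta_m\,\delta_{m'} .$$

Put $m_0=\lceil200C_0/\gamma\rceil$. Lemma 1 and Eq. (1) give

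$$\delta_{m_0}^2\le\exp\big(-m_0/200+512(200C_0+1)^2\big).$$

Hence there is an absolute $\gamma_0>0$ such that $2m_0\delta_{m_0}\le e^{-m_0/500}$ whenever $\gamma<\gamma_0$. Iterating gives $\delta_m\le2e^{-(m-m_0)/500}$.

For $\gamma\ge\gamma_0$, Theorem 4 with $B=\{i\}$ gives $\delta_m^2\le6m(1-\gamma_0/8)^{\lfloor m/2\rfloor}$. ∎

### 4.3 Upper bound on the MPO entanglement entropy

*Proof of Theorem 1(a).* Since $\mathcal S_l\le n$, we may assume $n\ge168/\gamma$. Unital noise has $\beta=0$.

Define $\rho^{(m)}$ by applying $\mathcal D_l\mathcal D_{l+1}$ after every gate that crosses the cut in the first $D-m$ layers. Those gates become product maps, so $\rho^{(m)}$ has operator Schmidt rank at most $4^{m+1}$. For $m\ge D$ we have $\rho^{(m)}=\rho$.

The circuits for $\rho^{(j)}$ and $\rho^{(j+1)}$ differ by at most two single-qubit depolarizations, followed by $j$ unmodified layers. For $m\ge2$, Lemma 1 and Minkowski's inequality give

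$$(\mathbb E\,\tau_m)^{1/2}\le\big(\mathbb E\|\hat\rho-\hat\rho^{(m)}\|_2^2\big)^{1/2}\le2\sum_{j\ge m}\mathcal Z_j^{1/2}.$$

Thus $\mathbb E\,\tau_m\le\min\{1,e^{C/\gamma-m/100}\}$, and Eq. (3) gives $\mathbb E\,\mathcal S_l\le C/\gamma$.

For the second claim, depolarize the initial qubits within distance $D$ of the cut. Every gate crossing the cut then acts on maximally mixed qubits that are uncorrelated with the rest, so the output is a product across the cut. At most $2D$ applications of Lemma 1 give $\mathbb E(1-q_1)\le4D^2\mathcal Z_D$. Equation (2) and the first inequality in Eq. (3) now give

$$\mathbb E\,\mathcal S_l\le1+16(D+1)D^2\mathcal Z_D ,$$

which is at most 2 for $D\ge C/\gamma$. ∎

### 4.4 Cost of MPO simulation

*Proof of Theorem 2.* Suppose $n\ge168/\gamma$, and take

$$m=\big\lceil C\big(1/\gamma+\ln(n/\epsilon)\big)\big\rceil .$$

If $D\le m$, build the exact MPO. Otherwise, let $\tilde\rho$ be the result of applying the last $m$ layers to $I/2^n$. Equation (4) and Lemma 2 give $\mathbb E\|\rho-\tilde\rho\|_1\le n\delta_m\le\epsilon$. Equation (2) gives the cost.

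For a single cut, $\mathbb E\|\rho-\rho^{(m)}\|_1\le2\sum_{j\ge m}\delta_j$. This is at most $\epsilon$ for some $m=O(1/\gamma+\ln(1/\epsilon))$.

If $n<168/\gamma$, the whole density matrix has size $2^{O(1/\gamma)}$. By Theorem 4 it suffices to evolve it through the last $O(\gamma^{-1}\ln(n/\epsilon))$ layers. ∎

## 5 Relation to previous results

**Entropy and bond dimension.** Li, Sang and Hsieh [8] supported the area law of Ref. [2] with a replica calculation at large local dimension and with Clifford numerics. Shao et al. [3] proved $\mathcal S_l=O(\log n)$ for arbitrary gates under fixed single-qubit depolarizing noise. Their constant bounds concern an unnormalized entropy, which is small because the purity is small.

The MPO construction of Ref. [3] evolves exactly until the state is close to maximally mixed, which costs $(n/\epsilon)^{O(1/p)}$. For random gates, Theorem 1 removes the dependence on $n$ and fixes the dependence on $p$. Theorem 2 removes the noise from the exponent of $n$.

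**Sampling.** Efficient samplers for depolarizing noise were given in Refs. [9, 10]. On a chain, Pu et al. [11] treated amplitude damping with $r\ge0.60$.

The closest work is that of Go, Jeong, Oh and Lim [4]. They prove polynomial-time sampling on a chain for every fixed non-unitary single-qubit channel, so that consequence of our results is not new. Their proof shows that a local reset is forgotten, an idea that also underlies Section 4.

They also treat vanishing noise with $n\beta=O(\log n)$, down to weaker noise than Theorem 3 allows. For amplitude damping, their two theorems cover constant $r$ and $r=O(\sqrt{\log n/n})$. Theorem 3 covers all $r\ge C\ln(n/\epsilon)/n$ with one polynomial, including intermediate rates such as $n^{-1/4}$. Unlike Ref. [4], we follow Ref. [2] in leaving the two idle end qubits noiseless.

**Forgetting.** Mele et al. [7] proved logarithmic effective depth for expectation values. For the whole state, Shtanko and Sharma [12] obtained a bound $2^{n/2}e^{-\Omega(D)}$, which requires linear depth. Lee et al. [5] obtained polylogarithmic depth for output distributions by assuming decay of conditional mutual information, and conjectured logarithmic depth. Beyond one dimension, Refs. [4, 11] require small bias or strong noise.

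Theorem 4 proves the conjecture unconditionally, and in trace norm, for Haar-random gates on any schedule with a constant fraction of full layers. Randomness is needed, because designed circuits can use non-unital noise to sustain computation [12, 13].

**Methods.** Lemma 3 below adapts entropy inequalities of Gao and Rouzé [14] and of Gao, Junge, LaRacuente and Li [15]. An entropy bound restricted to a light cone appears for depolarizing noise in Ref. [16]. The new step is to apply these tools to the transposed circuit with its gates recorded.

Pauli-path orthogonality and the domain-wall rule are standard [9, 17]. Appendix E uses the wall decomposition of Ref. [18] and, like Ref. [4], compares with the noiseless collision probability. The iteration in Lemma 2 is in the spirit of quantum Wasserstein contraction [19].

## 6 Summary and open questions

The peak MPO entanglement entropy of a long depolarized random chain is $\Theta(1/p)$. For general noise, the whole state can be approximated at cost $2^{O(1/\gamma)}\mathrm{poly}(n/\epsilon)$, and sampling avoids the exponential factor.

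Our bounds are asymptotic, and the constants are large. They apply to truncation in depth and do not certify the singular-value truncation used in Ref. [2]. It remains open whether a bond dimension $n^{o(1)}$ suffices for small global error. For non-unital noise we proved an area law in trace norm, but not for $\mathcal S_l$ itself. In two dimensions, Theorem 4 reduces sampling at fixed noise to logarithmic depth. Whether those circuits can be sampled efficiently under weak amplitude damping is also open.

## Appendix A: Noise parameters

We prove Eq. (1). If $V$ is a Stinespring isometry of $\mathcal N$, then $\kappa(Q)=\frac18\|[Q\otimes I,VV^\dagger]\|_2^2$. The Leibniz rule gives $\kappa(QQ')\le2\kappa(Q)+2\kappa(Q')$, ignoring phases.

A weight-two Pauli operator is a product of two weight-one operators, and conversely. Averaging and using $\kappa_{\{1\}}=\kappa_{\{2\}}$ shows that every $\kappa_s$ is at most $4\gamma$. The mean $\bar\kappa$ over all $Q\ne I$ therefore lies in $[\gamma,4\gamma]$.

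The normalized Choi state $J$ satisfies $\operatorname{Tr}J^2=1-\frac{15}{16}\bar\kappa$. It is pure only for unitary channels, so $\gamma>0$.

Let $1-\eta$ be the largest eigenvalue of $J$, and let $K$ be the corresponding Kraus operator. Since $1-\eta\ge\operatorname{Tr}J^2$, we have $\eta\le4\gamma$. The operators $\mathcal N(I)-KK^\dagger$ and $I-KK^\dagger$ are positive, and each has trace $4\eta$. Their difference satisfies $\|\mathcal N(I)-I\|_2^2\le32\eta^2$. Hence $\beta\le8\eta^2\le128\gamma^2$.

## Appendix B: Entropy contraction backward in time

We prove Theorem 4. Write $H(\cdot)$ and $H(\cdot\|\cdot)$ for entropy and relative entropy, in nats, and define

$$F(R|E)_\omega=H(\omega\|\mathcal D_R\omega)=\ln\dim R-H(RE)+H(E).$$

This quantity is nonnegative and does not increase under channels on $E$. It obeys the chain rule $F(R_1R_2|E)=F(R_1|E)+F(R_2|R_1E)$.

Treat each idle qubit as a block with the identity channel. Insert a uniformly random Pauli operator at the input, and independent random single-qubit Clifford gates after every block. Each is absorbed by the next Haar gate or becomes a unitary on the output, so the law of the trace distance is unchanged. We fix the Haar gates and average only over the inserted ones.

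**One block.** A block now applies $\mathcal G_v=\mathcal V_v\circ\mathcal N\circ\mathcal U$, where $v$ is uniform in the finite set $G$ of local Clifford gates. Let $\Gamma_v$ be the map whose Kraus operators are the transposes of those of $\mathcal G_v$.

Each $\Gamma_v$ is unital because $\mathcal G_v$ preserves trace. The mean $\mathbb E_v\Gamma_v$ preserves trace because $\mathbb E_v\mathcal G_v(I)=I$. Hence

$$\Lambda(X)=\frac1{|G|}\sum_v|v\rangle\langle v|\otimes\Gamma_v(X)$$

is a channel from the block $R$ to $R'=GR$. It maps the maximally mixed state to the maximally mixed state.

**Lemma 3.** If the block has strength at least $\gamma\ge0$, then for every state $\omega_{RE}$,

$$F(R'|E)_{\Lambda\omega}\le(1-\gamma/8)\,F(R|E)_\omega .$$

*Proof.* For $\gamma=0$ this is data processing. Let $\gamma>0$, and assume by continuity that $\omega$ has full rank. The decrease in $F$ is

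$$\Delta=H(\Lambda\omega)-H(\omega)-\ln|G| .$$

Consider $\Psi=|G|\Lambda^\dagger\Lambda=\mathbb E_v\Gamma_v^\dagger\Gamma_v$. Up to complex conjugation, it is the local Clifford twirl of $\mathcal N\mathcal N^\dagger$. It is therefore a unital channel with $\Psi(Q)=(1-\kappa_{\operatorname{supp}Q})Q$ for Pauli operators $Q\ne I$.

The map $\Lambda^\dagger$ is unital and completely positive. For a full-rank state $\xi$, the operator Jensen inequality gives $\ln\Psi\xi\ge\Lambda^\dagger\ln(|G|\Lambda\xi)$. Thus

$$H(\omega\|\Psi\xi)\le\Delta+H(\Lambda\omega\|\Lambda\xi)\le\Delta+H(\omega\|\xi).$$

Iterating as in Ref. [15] yields

$$H(\omega\|\Psi^k\omega)\le k\Delta. \tag{5}$$

Put $\sigma=\mathcal D_R\omega$ and $X=\omega-\sigma$, and define

$$\langle X,Y\rangle_\sigma=\int_0^\infty\operatorname{Tr}\big[X(\sigma+z)^{-1}Y(\sigma+z)^{-1}\big]dz .$$

The state $\sigma$ is a uniform average of at most 16 Pauli conjugates of $\omega$, so $\omega\le16\sigma$. Hence $\sigma+sX\le(1+15s)\sigma$ for $0\le s\le1$. As in Ref. [14], Taylor's formula and operator monotonicity of the inverse give

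$$H(\omega\|\sigma)=\int_0^1(1-s)\langle X,X\rangle_{\sigma+sX}\,ds\ge\langle X,X\rangle_\sigma\int_0^1\frac{1-s}{1+15s}\,ds\ge\frac{\langle X,X\rangle_\sigma}8 .$$

The last integral equals $(16\ln16-15)/225>1/8$.

Take $k=\lceil3/\gamma\rceil\le4/\gamma$, so that $(1-\gamma)^k\le1/16$. The Pauli components of $X$ on $R$ are orthogonal in $\langle\cdot,\cdot\rangle_\sigma$, because $\sigma\propto I_R\otimes\omega_E$. Therefore $\langle X,\Psi^kX\rangle_\sigma\le\langle X,X\rangle_\sigma/16$.

The function $\xi\mapsto H(\omega\|\xi)$ is convex. Its derivative at $\sigma$ in a traceless direction $Y$ is $-\langle X,Y\rangle_\sigma$. Since $\Psi^k\omega=\sigma+\Psi^kX$,

$$H(\omega\|\Psi^k\omega)\ge H(\omega\|\sigma)-\langle X,\Psi^kX\rangle_\sigma\ge\tfrac12H(\omega\|\sigma).$$

Together with Eq. (5), this gives $\Delta\ge\gamma H(\omega\|\sigma)/8$. ∎

**One layer.** Let $J_t$ be the normalized Choi state of layers $t+1,\dots,m$, with reference $R$ and output $O$. Put

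$$f_t=F(R_{W_t}|R_{W_t^c}O)_{J_t}.$$

The state $J_m$ is maximally entangled, so $f_m=2|W_m|\ln2$.

Prepending layer $t$ applies the maps $\Gamma_v$ to the reference. Applying $\Lambda$ to every block of $J_t$ therefore gives $\mathbb E_{\mathbf v}|\mathbf v\rangle\langle\mathbf v|\otimes J_{t-1}(\mathbf v)$, where each $J_{t-1}(\mathbf v)$ has unit trace. In this state, $F(R_{W_{t-1}}|\text{all other registers})$ equals $\mathbb E_{\mathbf v}f_{t-1}$.

Let $R_1,\dots,R_h$ be the blocks that make up $W_t$, and let $E=R_{W_t^c}O$. If the layer is full, then

$$
\begin{aligned}
\mathbb E_{\mathbf v}f_{t-1}&\le F(R_1'\cdots R_h'|E)=\sum_jF(R_j'|R'_{<j}E)\le\sum_jF(R_j'|R_{<j}E)\\
&\le(1-\gamma/8)\sum_jF(R_j|R_{<j}E)=(1-\gamma/8)f_t .
\end{aligned}
$$

The first inequality uses the chain rule, nonnegativity and data processing on $E$. The second is data processing, and the third is Lemma 3. For any other layer the same steps give $\mathbb E_{\mathbf v}f_{t-1}\le f_t$. Hence

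$$\mathbb Ef_0\le2\ln2\,|W_m|\,(1-\gamma/8)^{m'} .$$

**A given input.** The quantity $f_0$ is the relative entropy between the Choi states of $\mathcal C$ and $\mathcal C\mathcal D_B$. Teleport $\omega$ into both by a Bell measurement with the reference. The outcome is a uniform Pauli operator $P$, so data processing gives

$$\mathbb E_P\,H\big(\mathcal C(P\omega P)\,\big\|\,\mathcal C(P(\mathcal D_B\omega)P)\big)\le f_0 .$$

Here $P$ plays the role of the Pauli operator inserted at the input. Pinsker's inequality and $4\ln2<3$ complete the proof of Theorem 4. ∎

## Appendix C: Second moments on the chain

We prove Lemma 1.

### C.1 Pauli histories

For two-qubit Pauli operators, let $N_{QP}=\frac14\operatorname{Tr}[Q\mathcal N(P)]$, and define

$$\mu(Q|I)=N_{QI}^2,\qquad \mu(Q|P)=\frac1{15}\sum_{P'\ne I}N_{QP'}^2\quad(P\ne I).$$

These weights have three properties.

1. $\sum_P\mu(Q|P)=1-\kappa(Q)\le1$. In particular, $\mu(Q|P)\le1/15$ for $P\ne I$.
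2. For $P\ne I$, we have $\mu(I|P)=0$, and $u:=\sum_Q\mu(Q|P)$ satisfies $u\le1-\bar\kappa\le1-\gamma$.
3. $\mu(I|I)=1$ and $\sum_Q\mu(Q|I)=1+\beta$.

Let $\Omega$ be a light cone of at least two layers. Let $W$ be its support, $w=|W|$, and $\mathcal K$ its channel. A *history* labels each wire of $\Omega$ by a single-qubit Pauli operator. Its weight is the product of $\mu(\text{output}|\text{input})$ over gates. A gate is *active* if its input is not $I$. Let $M(Q|P)$ be the total weight of histories with overall input $P$ and output $Q$.

The Pauli transfer matrix $O$ of a Haar-random gate has $O_{II}=1$. Its other nonzero entries have mean zero and satisfy $\mathbb E\,O_{QP}O_{Q'P'}=\delta_{QQ'}\delta_{PP'}/15$. Averaging gate by gate shows that $K_{QP}=2^{-w}\operatorname{Tr}[Q\mathcal K(P)]$ obeys

$$\mathbb E\,K_{QP}K_{QP'}=\delta_{PP'}M(Q|P). \tag{6}$$

We use three ways of bounding sums over the histories of a subcircuit.

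**Backward rule.** If its outgoing labels are fixed, the total weight is at most 1. This follows by applying property 1 from the first gate onward.

**Forward rule.** If its incoming labels are fixed, generate a random history as follows. Every gate $g$ independently draws $Q_g$ from $\mu(\cdot|P\ne I)/u$, and outputs it if active. If $u=0$, use any distribution on non-identity labels. An inactive gate draws its output from $\mu(\cdot|I)/(1+\beta)$. The weight of a history is its probability times

$$u^{\#\text{active}}(1+\beta)^{\#\text{inactive}}.$$

**Pruning.** Using the same $Q_g$, let inactive gates output $I$, and optionally replace some incoming labels by $I$. By induction, every non-identity label of this *pruned* process also appears in the original process. For a pruned history, probability times $u^{\#\text{active}}$ is at most $15^{-\#\text{active}}$. That is its probability in the *noiseless* process, where active gates output uniform non-identity labels.

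### C.2 Survival of one excitation

For a set $S$ of qubits, define $\phi_S(P)=2^{-|S|}\mathbf 1[\operatorname{supp}P\subseteq S]$. A noiseless gate $g$ averages a function over the 15 non-identity labels on $g$. This operation is symmetric and acts as [17]

$$
\phi_S\mapsto
\begin{cases}
\phi_S, & g\subseteq S\text{ or }g\cap S=\emptyset,\\
\frac25(\phi_{S\cup g}+\phi_{S\setminus g}), & g\text{ straddles }S .
\end{cases} \tag{7}
$$

After a layer of the chain, none of its gates straddles any resulting set. Unless that set is empty or the whole chain, a gate of the next layer does. The next layer then multiplies its total coefficient by at most $4/5$.

Put $L=4\lceil20/\gamma\rceil$. Then $80/\gamma\le L\le84/\gamma$, so $n\ge2L$ under the hypothesis of Lemma 1.

**Lemma 4.** Run the pruned process on the chain for $s$ layers from one non-identity wire. The number $a$ of active gates satisfies $\mathbb E\,u^a\le e^{-(s-L)/40}$.

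*Proof.* First consider the noiseless process. Let $P_t$ be its Pauli string after $t$ layers, and let $|P_t|$ be the size of its support. We may take the initial law to be $\frac23\phi_{\{j\}}$ restricted to $P\ne I$.

For $t\le L$, no set produced before layer $t$ is the whole chain. Since $\sum_P3^{-|P|}\phi_S(P)=1$, Eq. (7) gives

$$\mathbb E\,3^{-|P_t|}\le\tfrac23(4/5)^{t-1}\le(4/5)^t\qquad(1\le t\le L).$$

Call a history of $L$ layers *thin* if $|P_t|\le L/20$ for some $L/2\le t<L$. By Markov's inequality, thin histories have noiseless probability at most

$$5\cdot3^{L/20}(4/5)^{L/2}\le5e^{-L/20}.$$

This also bounds their contribution to $\mathbb E\,u^a$ in the pruned process.

Any other history has $L/4$ full layers with more than $L/40$ active gates each. For such a history, $u^a\le e^{-\gamma L^2/160}\le e^{-L/2}$. Since $L\ge80$, one block of $L$ layers gives

$$\mathbb E\,u^a\le6e^{-L/20}\le e^{-L/40}.$$

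At the end of a block, some wire is still non-identity. Prune all the others and repeat with the independent gates of the next block. ∎

### C.3 The sum over histories

Let $\Omega$ be the light cone of the qubits in $[i-2m,i+2m]$. Then $w\le7m$ and $|\Omega|\le4m^2$. We claim that

$$\sum_Q\sum_{P:\,P_i\ne I}M(Q|P)\le\mathcal Z_m . \tag{8}$$

Put $k=\lceil44/\gamma\rceil$. Call a full layer *heavy* if it has more than $k$ active gates, and *light* otherwise.

**Many heavy layers.** Consider histories with at least $m/4-2$ heavy layers. There are at most $4^{7m}$ inputs, and $u^k\le e^{-44}$. The forward rule bounds their total weight by

$$(1+\beta)^{|\Omega|}\,4^{7m}e^{-44(m/4-2)}\le(1+\beta)^{|\Omega|}e^{88-m}.$$

**Few heavy layers.** There are at least $\lfloor m/2\rfloor$ full layers. In every remaining history, the first and last light layers $t_1,t_2$ therefore satisfy $t_2-t_1\ge m/2$.

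Fix $t_1$, $t_2$ and the input labels of all gates of $\Omega$ in these two layers. For $0<\theta\le1$, a light layer has at most $\theta^{-k}(1+15\theta)^{w/2}$ input labelings. With $\theta=10^{-5}$, the total number of choices is at most

$$m^2e^{24k+0.00105m}.$$

Since $P_i\ne I$, property 2 forces a non-identity input of layer $t_1$ within distance $t_1-1$ of $i$.

No wire passes a full layer without entering a gate. The remaining sum therefore splits into the following parts.

- *Layers before $t_1$.* Their outgoing labels are fixed, so they contribute at most 1.

- *Layers from $t_2$ on.* At most $2(m-t_2)$ further wires enter from the sides, and every later full layer is heavy. Apart from factors $1+\beta$, the forward rule gives at most $16^{m-t_2}e^{-44\lfloor(m-t_2)/2\rfloor}\le16$.

- *Side gates in layers $t_1\le t<t_2$.* Call a gate in these layers *central* if it lies within $[i-2m+t,\,i+2m-t]$, and a *side* gate otherwise. No side gate feeds a central gate. All wires leaving the set of side gates thus enter layer $t_2$ and are fixed. For each labeling of the central gates, the side gates contribute at most 1.

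- *Central gates.* Their incoming labels are fixed. They include every gate of these layers that the non-identity wire identified above can reach, because $[i-t,i+t]\subseteq[i-2m+t,\,i+2m-t]$. The forward rule, pruning and Lemma 4 give at most $e^{-(m/2-L)/40}$, apart from factors $1+\beta$.

Each gate supplies at most one factor $1+\beta$. The left side of Eq. (8) is therefore at most

$$e^{4\beta m^2}\Big(e^{88-m}+16m^2e^{24k+L/40}e^{-0.01145m}\Big).$$

Since $k,L=O(1/\gamma)$, this proves Eq. (8) for a suitable $C_0$.

### C.4 From histories to norms

Apply the gates outside $\Omega$ first. They commute with $\mathcal D_i$. Condition on them, and write the resulting state as $2^{-w}\sum_PP\otimes\omega_P$, where $P$ acts on $W$. Then

$$x-y=2^{-w}\sum_QQ\otimes Y_Q,\qquad Y_Q=\sum_{P:\,P_i\ne I}K_{QP}\,\omega_P .$$

Positivity gives $-\omega_I\le\omega_P\le\omega_I$. Whenever $-A\le A'\le A$, we have $\|A'\|_2\le\|A\|_2$, because $\operatorname{Tr}[(A-A')(A+A')]\ge0$. With inverses taken on the support of $\omega_I$, it follows that

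$$\|\omega_P\|_2\le\|\omega_I\|_2,\qquad \|\omega_I^{-1/4}\omega_P\,\omega_I^{-1/4}\|_2\le1. \tag{9}$$

For the trace norm, use Hölder's inequality with the state $\sigma=2^{-w}I\otimes\omega_I$, as in Ref. [20]:

$$\|x-y\|_1^2\le\|\sigma^{-1/4}(x-y)\sigma^{-1/4}\|_2^2=\sum_Q\|\omega_I^{-1/4}Y_Q\,\omega_I^{-1/4}\|_2^2 .$$

By Eqs. (6), (8) and (9), the mean is at most $\mathcal Z_m$.

The same equations give $\mathbb E\|x-y\|_2^2\le2^{-w}\|\omega_I\|_2^2\,\mathcal Z_m$. Both $x$ and $y$ have partial trace $\omega_I$ over $W$, so each has squared 2-norm at least $2^{-w}\|\omega_I\|_2^2$. Finally,

$$\|\hat x-\hat y\|_2^2\le\frac{\|x-y\|_2^2}{\|x\|_2\|y\|_2}.$$

This proves Lemma 1. ∎

## Appendix D: Lower bound on the MPO entanglement entropy

We prove Theorem 1(b). Let $\Omega_0$ consist of the gates that cross the cut and all their ancestors. Let $\Omega_1$ consist of the remaining descendants of $\Omega_0$. All these gates lie within $2D$ qubits of the cut, so $|\Omega_0|+|\Omega_1|\le2D^2$.

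No other gate shares a qubit with $\Omega_0$. Hence

$$\rho=(\mathcal F_{\rm left}\otimes\mathcal F_{\rm right})(\omega_{\rm left}\otimes\xi\otimes\omega_{\rm right}),$$

where $\Omega_0$ prepares $\xi$, the maps $\mathcal F$ consist of $\Omega_1$, and the other gates prepare the outer states.

Let $s(X)$ be the largest operator Schmidt coefficient of $X$, which is a norm. As a map on Hilbert–Schmidt space, each noisy gate has singular values in $[\lambda,1]$. The maps $\mathcal F$ therefore cannot increase $s$, and they retain at least a fraction $\lambda^{|\Omega_1|}$ of the 2-norm. Also $\|\xi\|_2\ge\lambda^{|\Omega_0|}$. The norms of the outer states cancel, leaving

$$\sqrt{q_1}=\frac{s(\rho)}{\|\rho\|_2}\le\lambda^{-2D^2}s(\xi).$$

Expand $\xi$ as a mixture of pure states $\psi$, one for each pattern of Pauli errors. By Haar invariance, the Schmidt spectrum of each $\psi$ has the same law as that of the noiseless circuit. Moreover, $s(\psi)=\|\psi_{\rm left}\|_\infty\le(\operatorname{Tr}\psi_{\rm left}^2)^{1/2}$.

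For every state $\omega$,

$$\sum_P\phi_S(P)\operatorname{Tr}[P\omega]^2=\operatorname{Tr}\omega_S^2\le1. \tag{10}$$

Propagate $\phi_{[1,l]}$ backward through the noiseless circuit using Eq. (7). Its boundary moves by at most one site per layer, and $D\le\min\{l,n-l\}$. Every layer after the first thus contributes a factor $4/5$. This gives the known bound $\mathbb E\operatorname{Tr}\psi_{\rm left}^2\le(4/5)^{D-1}$ [17], so $\mathbb E\,s(\xi)\le(4/5)^{(D-1)/2}$.

Since $\mathcal S_l\ge-\log_2q_1$, Jensen's inequality gives

$$\mathbb E\,\mathcal S_l\ge(D-1)\log_2\tfrac54-4D^2\log_2\tfrac1\lambda .$$

The hypotheses imply $p\le0.01$, so $\log_2(1/\lambda)\le2p$. Using $pD\le1/50$, the right side is at least $0.32(D-1)-0.16D=0.16(D-2)$. ∎

## Appendix E: Sampling at weak noise

We prove Theorem 3. Choose an integer $m$ between $C_1\ln(n/\epsilon)$ and $C_1\ln(n/\epsilon)+2$ such that $D-m$ is even. Here $C_1$ is a large absolute constant. In particular, $m\ge3$ and $n(4/5)^m\le1$.

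If $D\le m$, simulate exactly. If $\gamma m>1/4000$, Theorem 2 already has the required cost. In the remaining case, sample from the last $m$ layers applied to $I/2^n$. Equation (2) gives the running time. By Eq. (4), it suffices to bound the effect of depolarizing one input qubit $i$.

**Reduction to a window.** The first retained layer is full. Let $B\ni i$ be an interval made of $\lceil m/\gamma\rceil$ of its gates. The hypothesis on $n\gamma$ ensures that $B$ fits in the chain. Its light cone $\Omega$ has $w\le6m/\gamma$, so Eq. (1) gives

$$\beta|\Omega|\le384\gamma m^2\le m/10 .$$

Apply the gates outside $\Omega$, and measure the qubits outside $W$. These operations commute with $\mathcal D_i$. Conditioned on the gates and outcomes, the state $\omega$ on $W$ is independent of $\Omega$.

Let $\Delta$ be the $\ell_1$ distance between the output distributions of $\mathcal K(\omega)$ and $\mathcal K(\mathcal D_i\omega)$. Cauchy–Schwarz, Parseval's identity and Eq. (6) give

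$$\mathbb E\,\Delta^2\le\sum_{P:\,P_i\ne I}\operatorname{Tr}[P\omega]^2\sum_{Q\in\{I,Z\}^W}M(Q|P). \tag{11}$$

If a history ends in $\{I,Z\}^W$, so does its pruned version. At the cost of a factor $e^{m/10}$, we may therefore use pruned weights, for which inactive gates output $I$. In layers $2,\dots,m$ we further increase these to the noiseless weights.

The non-identity output labels are then uniform, so the output constraint can be replaced by the function

$$3^{-|Q|}=(2/3)^w\sum_{S\subseteq W}\phi_S(Q).$$

Propagating it backward through layers $m,\dots,2$ by Eq. (7) gives $\sum_Sc_S\phi_S$ with $c_S\ge0$. Evaluating at the identity shows that $c_\emptyset\le1$.

**Domain walls.** Say that $S$ *splits* $B$ if $\emptyset\ne S\cap B\ne B$. We claim that

$$\sum_Sc_S\le C,\qquad \sum_{S\text{ splits }B}c_S\le Cn(4/5)^m. \tag{12}$$

Describe $S$ by its *walls*, the bonds with exactly one endpoint in $S$, including the two bonds at the ends of $W$. By Eq. (7), a wall on a gate hops left or right with weight $2/5$, and other walls stay put. Two walls that meet cancel. If three meet, cancel the two that moved.

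Following Ref. [18], delete from a trajectory the paths of all walls that are never cancelled. What remains is a trajectory ending at $\emptyset$. This decomposition is injective. The weights factorize, because all initial sets have equal weight. Hence

$$\sum_Sc_S\le c_\emptyset\prod_e(1+y_e),$$

where $y_e$ is the total weight of single-wall paths starting at bond $e$.

After at most one idle layer, a wall hops in every layer $t$ while it is interior to $W_t$. Once it is not interior, it never moves again. Its distance to the nearer end of $W_t$ decreases by at most two per layer. A wall starting at distance $j$ from the nearer end of $W$ therefore has

$$y_e\le(4/5)^{\min\{m-2,\;j/2-1\}} .$$

Since $w(4/5)^m\le1$, we get $\sum_ey_e\le C$. This proves the first bound in Eq. (12).

If $S$ splits $B$, some surviving wall ends in the interior of $B$, so it has made at least $m-2$ hops. Such paths have total weight at most $(w+1)(4/5)^{m-2}$. The other walls contribute at most $\prod_e(1+y_e)\le C$. This proves the second bound.

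**The first layer.** It remains to pass each $\phi_S$ through layer 1, whose gates tile $B$.

- If $S\cap B=\emptyset$, the result vanishes on every $P$ with $P_i\ne I$.
- If $S$ splits $B$, use the noiseless weights. They do not increase the total coefficient.
- If $S\supseteq B$, each gate $g$ maps $\phi_g$ to $u\phi_g+\frac{1-u}4\phi_\emptyset$. The total coefficient is multiplied by at most $(1-3\gamma/4)^{\lceil m/\gamma\rceil}\le e^{-3m/4}$.

Equations (10), (11) and (12) now give

$$\mathbb E\,\Delta^2\le Ce^{m/10}\big(n(4/5)^m+e^{-3m/4}\big)\le Cn\,e^{-m/10}.$$

Average over the conditioning and sum over $i$. The mean sampling error is at most $Cn^{3/2}e^{-m/20}$, which is at most $\epsilon$ for large enough $C_1$. ∎
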